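# A barrier proof of the homogenization threshold for the curvature G-equation with shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitake, Mooney, Tran, Xin and Yu proved that the curvature G-equation with a periodic shear flow in $\mathbb R^{n+1}$, $n\ge2$, has an effective burning velocity exactly when the flow intensity is at most a finite threshold. They identified the threshold for $n=2$, using a Harnack inequality for two-dimensional equations of mean curvature type. We give a short proof of their full theorem, based on one explicit radial barrier. The proof identifies the threshold in every dimension, which answers a question in their paper.

## 1. Introduction

The curvature G-equation, with Markstein number $d>0$, is
$$
G_t+\Big(1-d\operatorname{div}\frac{DG}{|DG|}\Big)_+|DG|+V\cdot DG=0\qquad\text{in }\mathbb R^{n+1}\times(0,\infty).
$$
Write $X=(x,x_{n+1})$ and consider the shear flow $V(X)=(0,\dots,0,Af(x))$, where $A\ge0$ and $f$ is Lipschitz on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. For $P=(p,p_{n+1})$ with $p_{n+1}\ne0$, set
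$$
\mathcal E_P[w]=\Big(1-d\operatorname{div}\frac{p+Dw}{\sqrt{p_{n+1}^2+|p+Dw|^2}}\Big)\sqrt{p_{n+1}^2+|p+Dw|^2},
\qquad F(P)=\max_{\mathbb T^n}\,(p_{n+1}f).
$$
The solution with initial value $P\cdot X$ is $P\cdot X+v(x,t)$, where $v\in C(\mathbb T^n\times[0,\infty))$ is the viscosity solution of
$$
v_t+\mathcal E_P[v]_++Ap_{n+1}f=0,\qquad v(\cdot,0)=0. \tag{1}
$$
Let $S_H(P)$ be the set of $A\ge0$ for which there is a constant $\overline H_+(P,d,A)$, the *effective burning velocity*, such that
$$
\lim_{t\to\infty}\frac{-v(x,t)}{t}=\overline H_+(P,d,A)\qquad\text{for all }x.
$$
The associated cell problem is
$$
\mathcal E_P[w]_++Ap_{n+1}f=\overline H_+(P,d,A)\qquad\text{on }\mathbb T^n. \tag{2}
$$

### Known results

Without the cutoff $(\cdot)_+$, an effective velocity $\overline H(P,d,A)$ exists for every $A$, by the work of Lions and Souganidis [4]. With the cutoff, an effective velocity exists for two-dimensional cellular flows [2] and for shear flows with $n=1$ [5, Remark 3.2]. See [8] for a survey. For $n\ge2$ the known result is the following.

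**Theorem A** (Mitake, Mooney, Tran, Xin and Yu [5, Theorem 1.1]). *Let $n\ge2$, and suppose $f$ has exactly one maximum point and one minimum point in $\mathbb T^n$. Then $S_H(P)=[0,A_0]$ for some finite $A_0\ge 1/(2\max|f|)$. Moreover:*

1. *The function $\overline H_+-AF(P)$ is Lipschitz from $[0,A_0]$ to $[0,|P|]$. It equals $|P|$ at $0$ and vanishes at $A_0$.*
2. *There is $A_1\in(0,A_0]$, continuous in $d$, $P$ and $f$, such that $\overline H_+-AF(P)$ is strictly decreasing on $[0,A_1]$ and vanishes on $[A_1,A_0]$. For $A\le A_1$, problem (2) has a $C^{2,\alpha}$ solution for every $\alpha\in(0,1)$.*
3. *If $n=2$, then $A_0=A_1$, so $A_0$ is continuous in $d$, $P$ and $f$.*

Whether $A_0=A_1$ for $n\ge3$ is left open in [5, Remark 1.1, III]. We know of no other proof of Theorem A and no earlier answer to this question.

### The result

**Theorem 1.** *Let $n\ge2$, $d>0$ and $p_{n+1}\neq0$. Let $f$ be Lipschitz on $\mathbb T^n$, and suppose that*
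$$
Z=\{x\in\mathbb T^n: p_{n+1}f(x)=F(P)\}
$$
*is finite. Then there is a finite number*
$$
A_*\ \ge\ \frac{|P|}{|p_{n+1}|\operatorname{osc}f}\ \ge\ \frac1{2\max|f|}
$$
*with the following properties.*

**(a)** *If $0\le A\le A_*$, then $A\in S_H(P)$, and (2) has a solution lying in $C^{2,\alpha}(\mathbb T^n)$ for every $\alpha\in(0,1)$. On $[0,A_*]$, the function $A\mapsto\overline H_+(P,d,A)-AF(P)$ is Lipschitz and decreases strictly from $|P|$ to $0$.*

**(b)** *If $A>A_*$, then $A\notin S_H(P)$. More precisely,*
$$
\lim_{t\to\infty}\frac{-v(x,t)}t=AF(P)\quad\text{for }x\in Z,
\qquad
\limsup_{t\to\infty}\frac{-v(x,t)}t<AF(P)\quad\text{for }x\notin Z.
$$

**(c)** *$A_*$ is jointly continuous in $(d,P,f)$, with the uniform norm on $f$.*

Thus every assertion of Theorem A holds with $A_0=A_1=A_*$, in every dimension $n\ge2$.

### What is new in the proof

The proof in [5] passes to a discounted problem and has three stages. It first shows that $S_H(P)$ is a closed interval. It then excludes large $A$, using a growth estimate, a radial envelope and a sliding family of parabolas. Finally, for $n=2$, it proves $A_0=A_1$ using Simon's Harnack inequality [7], a compactness argument and a removable singularity lemma.

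We replace these stages by one computation, Lemma 3. It shows that an infinitely deep funnel can be attached to any $C^2$ graph at a given point, while increasing $\mathcal E_P$ by arbitrarily little. Attaching funnels to the corrector of the equation without cutoff excludes all $A>A_*$ at once. We use no discounted problem and no regularity theory for the equation with cutoff. About $v$ we use only the definition of a viscosity solution.

Three ingredients are shared with [5] and are proved again here: the Bernstein estimate for the corrector (which [5] takes from [4]), strict monotonicity by the strong maximum principle, and the observation that the cutoff is inactive below the threshold. The large curvature of thin cylinders also drives the large-$A$ argument in [5]. Our funnel is modelled on the classical use of catenoids to remove isolated singularities of minimal graphs; see [6, §10], and [1] for generalized catenoids.

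## 2. Normalization and comparison

Put
$$
\tau=|p_{n+1}|,\qquad q=\frac p\tau,\qquad g=\frac{F(P)-p_{n+1}f}{\tau},\qquad u=\frac{v+AF(P)t}{\tau}.
$$
Then $g\ge0$, $\{g=0\}=Z$ and $\max g=\operatorname{osc}f>0$. For $\xi\in\mathbb R^n$ let
$$
\langle\xi\rangle=\sqrt{1+|\xi|^2},\qquad a(\xi)=I-\frac{\xi\otimes\xi}{\langle\xi\rangle^2}.
$$
The matrix $a(\xi)$ is positive definite, and both $\langle\cdot\rangle$ and $a$ are globally Lipschitz. Writing $S:T=\operatorname{tr}(ST)$, define
$$
E[w]=\langle q+Dw\rangle-d\,a(q+Dw):D^2w .
$$
Since $\mathcal E_P[\tau w]=\tau E[w]$, equation (1) becomes
$$
u_t+E[u]_+=Ag,\qquad u(\cdot,0)=0,
$$
and
$$
-\frac vt=AF(P)-\tau\,\frac ut. \tag{3}
$$

We need to compare $u$ only with classical sub- and supersolutions.

**Lemma 2.**

(i) *Let $\Omega\subset\mathbb T^n$ be open, and let $\psi\in C^2(\Omega)$ tend to $-\infty$ at $\partial\Omega$ (no condition if $\Omega=\mathbb T^n$). If $\gamma\in\mathbb R$ and $\gamma+E[\psi]_+\le Ag$ in $\Omega$, then $u\ge\psi-\sup\psi+\gamma t$ in $\Omega\times[0,\infty)$.*

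(ii) *If $w\in C^2(\mathbb T^n\times[0,\infty))$ satisfies $w_t+E[w]_+\ge Ag$ and $w(\cdot,0)\ge0$, then $u\le w$.*

*Proof.* For (i), let $w=\psi-\sup\psi+\gamma t$ and suppose $u<w$ somewhere. For large $T$ and small $\delta>0$, the function $u-w+\delta/(T-t)$ attains a negative minimum on $\Omega\times[0,T)$, necessarily at a positive time. At that point the viscosity supersolution inequality gives
$$
\gamma-\frac{\delta}{(T-t)^2}+E[\psi]_+\ge Ag,
$$
a contradiction. For (ii), argue in the same way at a positive maximum of $u-w-\delta/(T-t)$. ∎

## 3. The barrier

Let $r(x)=\operatorname{dist}(x,Z)$.

**Lemma 3.** *Let $n\ge2$, $\phi\in C^2(\mathbb T^n)$ and $\varepsilon>0$. For every sufficiently small $\rho>0$ there is $\psi\in C^2(\{r>\rho\})$ such that*
$$
E[\psi]\le E[\phi]+\varepsilon\quad\text{in }\{r>\rho\},\qquad \psi\to-\infty\quad\text{as }r\downarrow\rho .
$$

*Proof.* Let $\xi=q+D\phi$ and $M=\max\langle\xi\rangle\ge1$. Let $L>0$ be a Lipschitz constant, valid for all $x$, of the map $\eta\mapsto\langle\eta\rangle-d\,a(\eta):D^2\phi(x)$ on $\mathbb R^n$. Fix
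$$
\beta=\frac1{4M^4},\qquad 0<R\le\frac d{2LM^2},
$$
with $R$ so small that the closed balls of radius $R$ about the points of $Z$ are embedded and disjoint. For $0<\rho<R/2$ and $r>\rho$, define
$$
s(r)=\frac1{(r/\rho)^\beta-1},\qquad h(r)=-\int_r^R s .
$$
Then
$$
h'=s>0,\qquad s'=-\frac{\beta s(1+s)}r .
$$
Since $s$ has a simple pole at $\rho$, we have $h\to-\infty$ as $r\downarrow\rho$. We claim that
$$
E[\phi+h(r)]\le E[\phi]\qquad\text{for }\rho<r\le R. \tag{4}
$$

Let $e=Dr$ be the radial unit vector, and let $\zeta=q+D(\phi+h(r))=\xi+se$. The Hessian of $h(r)$ is
$$
D^2h=\frac sr\Big[(I-e\otimes e)-\beta(1+s)\,e\otimes e\Big].
$$
The vectors $\zeta$ and $\xi$ have the same component $\xi^\perp$ orthogonal to $e$. Hence $\langle\xi^\perp\rangle\le\langle\zeta\rangle$ and $\langle\xi^\perp\rangle\le M$. Since $n\ge2$,
$$
a(\zeta):(I-e\otimes e)=n-1-\frac{|\xi^\perp|^2}{\langle\zeta\rangle^2}
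\ \ge\ 1-\frac{|\xi^\perp|^2}{\langle\xi^\perp\rangle^2}\ \ge\ \frac1{M^2}.
$$
Also $s=|\zeta-\xi|$, so $1+s\le(1+|\xi|)(1+|\zeta|)\le2M\langle\zeta\rangle$. Therefore
$$
a(\zeta):(e\otimes e)=\frac{\langle\xi^\perp\rangle^2}{\langle\zeta\rangle^2}\ \le\ \frac{M}{\langle\zeta\rangle}\ \le\ \frac{2M^2}{1+s}.
$$
These two bounds give
$$
a(\zeta):D^2h\ \ge\ \frac sr\Big(\frac1{M^2}-2\beta M^2\Big)=\frac s{2M^2r}.
$$
By the choice of $L$ and $R$,
$$
E[\phi+h(r)]-E[\phi]\ \le\ Ls-d\,a(\zeta):D^2h\ \le\ s\Big(L-\frac d{2M^2r}\Big)\ \le\ 0 .
$$
This proves (4).

Now fix a smooth function $\chi$ with $\chi=1$ on $[0,R/2]$ and $\chi=0$ on $[R,\infty)$, and set
$$
\psi=\phi+\chi(r)h(r).
$$
On $\{\rho<r\le R/2\}$, the required inequality follows from (4). As $\rho\to0$, the functions $h$, $s$ and $s'$ tend to $0$ uniformly on $[R/2,R]$. So $\psi\to\phi$ in $C^2$ on $\{r\ge R/2\}$, and the inequality holds there too for small $\rho$. ∎

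For comparison, the slope $s$ of a catenoid satisfies $s/\sqrt{1+s^2}=(\rho/r)^{n-1}$, while ours satisfies $s/(1+s)=(\rho/r)^\beta$. The small exponent absorbs the tilt $\xi$, and the denominator $1+s$ makes the neck infinitely deep.

## 4. The corrector without cutoff

We use three textbook facts. In them, $\mathcal L=-a_{ij}(x)\partial_{ij}+b_i(x)\partial_i$ is a uniformly elliptic operator on $\mathbb T^n$ with continuous coefficients, and $w\in C^2(\mathbb T^n)$.

- **Strong maximum principle** [3, Theorem 3.5]. If $\mathcal Lw$ does not change sign, then $w$ is constant.
- **Schauder theory** [3, Chapters 5 and 6]. If the coefficients are in $C^\alpha$, with $0<\alpha<1$, then $\mathcal L:C^{2,\alpha}\to C^\alpha$ is Fredholm of index zero, and $\|w\|_{C^{2,\alpha}}\le C(\|\mathcal Lw\|_{C^\alpha}+\|w\|_\infty)$. Here $C$ depends only on $n$, $\alpha$, the ellipticity constants and the $C^\alpha$ norms of the coefficients. If the coefficients and $\mathcal Lw$ are in $C^{m,\alpha}$, then $w\in C^{m+2,\alpha}$.
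- **Hölder gradient estimate** [3, Theorem 13.1]. Let $\mathbf B:\mathbb R^n\to\mathbb R^n$ be smooth with positive definite derivative. If $\|w\|_{C^1}+\|\operatorname{div}\mathbf B(Dw)\|_\infty\le N$, then $\|w\|_{C^{1,\alpha_0}}\le C$, where $\alpha_0\in(0,1)$ and $C$ depend only on $n$, $\mathbf B$ and $N$.

The linearization of $E$ at any $C^2$ function is an operator of the form $\mathcal L$. Integrating along a segment shows that $E[w_1]-E[w_0]=\mathcal L(w_1-w_0)$ for another such operator.

**Lemma 4.** *For every Lipschitz function $k$ on $\mathbb T^n$ there are $c\in\mathbb R$ and $\phi\in\bigcap_{0<\alpha<1}C^{2,\alpha}(\mathbb T^n)$ with*
$$
c+E[\phi]=k. \tag{5}
$$
*For any solution $(c,\phi)$ with $\phi\in C^2$, we have*
$$
\min\,(k-E[\psi])\le c\le\max\,(k-E[\psi])\qquad\text{for all }\psi\in C^2(\mathbb T^n). \tag{6}
$$
*In particular, $c$ is unique.*

*Proof.* We have $E[\phi]\ge E[\psi]$ at a maximum point of $\phi-\psi$, and the reverse inequality at a minimum point. This gives (6). Taking $\psi$ to be another solution shows that $c$ is unique.

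*A priori bounds.* Suppose (5) holds with $k$ and $\phi$ smooth, $\phi(0)=0$, and $|k|,|Dk|\le K$. Taking $\psi=0$ in (6) gives $|c|\le K+\langle q\rangle$.

Let $\xi=q+D\phi$, and work at a maximum point of $|\xi|^2$. There $D^2\phi\,\xi=0$, that is, the derivative of $\xi$ in the direction $\xi$ vanishes. Differentiating (5) in this direction therefore gives $-d\,a_{ij}(\xi)\,\xi_l\phi_{ijl}=\xi\cdot Dk$. Hence
$$
0\ \ge\ a(\xi):D^2\frac{|\xi|^2}{2}
=a_{ij}(\xi)\big(\phi_{il}\phi_{jl}+\xi_l\phi_{ijl}\big)
=|D^2\phi|^2-\frac{\xi\cdot Dk}d ,
$$
so $d|D^2\phi|^2\le K|\xi|$. At the same point, (5) gives
$$
|\xi|\le\langle\xi\rangle=k-c+d\,\Delta\phi\le 2K+\langle q\rangle+\sqrt{ndK|\xi|}.
$$
Thus $\max|\xi|\le(4+nd)K+2\langle q\rangle$.

By (5), $d\operatorname{div}(\xi/\langle\xi\rangle)=1-(k-c)/\langle\xi\rangle$ is bounded. The Hölder gradient estimate therefore bounds $\phi$ in $C^{1,\alpha_0}$. Apply the Schauder estimate to
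$$
-d\,a(\xi):D^2\phi=k-c-\langle\xi\rangle,
$$
first with exponent $\alpha_0$ and then with any $\alpha\in(0,1)$. This gives
$$
|c|+\|\phi\|_{C^{2,\alpha}}\le C(n,d,q,K,\alpha). \tag{7}
$$

*Existence.* First let $k$ be smooth, and fix $\alpha$. Consider the set of $\sigma\in[0,1]$ for which $c+E[\phi]=\sigma k$ has a solution in
$$
Y=\mathbb R\times\{\phi\in C^{2,\alpha}:\phi(0)=0\}.
$$
It contains $0$, with $(c,\phi)=(-\langle q\rangle,0)$. Solutions are smooth by Schauder theory, so the set is closed by (7) and the Arzelà–Ascoli theorem.

The linearization $(b,w)\mapsto b+\mathcal Lw$, from $Y$ to $C^\alpha$, is Fredholm of index zero. It is injective, because $b+\mathcal Lw=0$ forces $w$ to be constant, and then $w=0$ and $b=0$. So the set is open by the inverse function theorem, and it contains $\sigma=1$.

For Lipschitz $k$, mollify $k$ and pass to the limit using (7). ∎

## 5. Proof of Theorem 1

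For $A\ge0$, Lemma 4 gives $c(A)$ and $\phi_A$ with
$$
c(A)+E[\phi_A]=Ag .
$$

**Step 1. The threshold.** We have $c(0)=-\langle q\rangle=-|P|/\tau$. For $B>A$, apply (6) with $k=Bg$ and $\psi=\phi_A$ to get
$$
0\le c(B)-c(A)\le(B-A)\operatorname{osc}f. \tag{8}
$$
If $c(B)=c(A)$, then $E[\phi_B]-E[\phi_A]=(B-A)g\ge0$. By the strong maximum principle $\phi_B-\phi_A$ is constant, so $g\equiv0$, which is false. Thus $c$ is Lipschitz and strictly increasing.

Choose a smooth function $\psi$ on $\mathbb T^n$ equal to $Nr^2$ near $Z$, with $N$ so large that
$$
E[\psi]=\langle q\rangle-2Nd\operatorname{tr}a(q)<0\qquad\text{on }Z.
$$
Then $E[\psi]<0$ in a neighbourhood of $Z$, and $g$ has a positive lower bound outside this neighbourhood. So for large $A$ we have $Ag>E[\psi]$ everywhere, and $c(A)>0$ by (6).

Hence $c$ has exactly one zero, which we call $A_*$. Applying (8) to $0$ and $A_*$ gives $A_*\ge|P|/(\tau\operatorname{osc}f)$, the stated lower bound.

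**Step 2. Proof of (a).** Let $A\le A_*$, so that $c(A)\le0$. Then $E[\phi_A]=Ag-c(A)\ge0$, and the cutoff is inactive:
$$
c(A)+E[\phi_A]_+=Ag. \tag{9}
$$
By Lemma 2,
$$
\phi_A-\max\phi_A\ \le\ u-c(A)t\ \le\ \phi_A-\min\phi_A .
$$
By (3), $A\in S_H(P)$ and
$$
\overline H_+(P,d,A)-AF(P)=-\tau c(A).
$$
By Step 1, this function is Lipschitz and decreases strictly from $|P|$ to $0$ on $[0,A_*]$. Multiplying (9) by $\tau$ shows that $\tau\phi_A$ solves (2).

**Step 3. Proof of (b).** Let $A>A_*$, so that $c=c(A)>0$.

*Points of $Z$.* For any smooth $k\ge Ag$, the function $w=t\,k(x)$ satisfies $w_t+E[w]_+\ge k\ge Ag$. So $u\le tk$ by Lemma 2(ii), and letting $k\to Ag$ uniformly gives $u\le tAg$. Also $E[\phi_A]_+=(Ag-c)_+\le Ag$, so Lemma 2(i) with $\gamma=0$ gives $u\ge-\operatorname{osc}\phi_A$. Thus
$$
-\operatorname{osc}\phi_A\le u(x,t)\le0\qquad\text{for }x\in Z,\ t\ge0. \tag{10}
$$

*Points outside $Z$.* Let $x_0\notin Z$. Apply Lemma 3 to $\phi_A$, with $\varepsilon=c/2$ and a small $\rho<r(x_0)$. We obtain a function $\psi$ on $\Omega=\{r>\rho\}$ that tends to $-\infty$ at $\partial\Omega$ and satisfies $E[\psi]\le Ag-c/2$. Set
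$$
\gamma=\min\Big\{\frac c2,\ \min_{\{r\ge\rho\}}Ag\Big\}>0 .
$$
Then
$$
\gamma+E[\psi]_+=\max\{\gamma,\ \gamma+E[\psi]\}\le Ag\qquad\text{in }\Omega.
$$
Lemma 2(i) gives
$$
\liminf_{t\to\infty}\frac{u(x_0,t)}t\ge\gamma>0. \tag{11}
$$
By (3), statements (10) and (11) prove (b).

**Step 4. Proof of (c).** Let $(d_j,P_j,f_j)\to(d,P,f)$, with $f_j\to f$ uniformly and all these data satisfying the hypotheses. Mark the corresponding objects by the index $j$. Then $q_j\to q$, and $g_j\to g$ uniformly.

For fixed $A$, it follows that $Ag_j-E_j[\phi_A]\to c(A)$ uniformly. So (6), applied to the $j$-th problem with $\psi=\phi_A$, gives $c_j(A)\to c(A)$. Hence, for $0<\delta<A_*$ and all large $j$,
$$
c_j(A_*-\delta)<0<c_j(A_*+\delta).
$$
The zero of $c_j$ is therefore within $\delta$ of $A_*$. ∎
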